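\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Qlbar}{\overline{\mathbb{Q}}_\ell}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Hilbertian fields and commuting normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Hilbertianity criterion of Bary-Soroker, Fehm and Wiese, in which one commutator computation replaces the theory of twisted wreath products. We also prove their theorem on Galois representations, and with it Jarden's conjecture, without the theorem of Larsen and Pink.
\end{abstract}

\section{Introduction}

We say that a field $K$ is {\bf Hilbertian} when each irreducible $f\in K[t,X]$, separable and of positive degree in $X$, has infinitely many irreducible specializations $f(a,X)$ with $a\in K$. An infinite algebraic extension may lose this property. The classical results which guarantee that it does not are due to Kuyk \cite{Kuyk}, Weissauer \cite{Weissauer} and Haran \cite{Haran}. Bary-Soroker, Fehm and Wiese added the following one.

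\begin{thm}[{\cite[Theorem 1.1]{BFW}}]\label{thm:tower}
Let $K$ be Hilbertian, and let $K=K_0\subseteq K_1\subseteq\dots\subseteq K_m$ be successive Galois extensions such that each $\Gal(K_i/K_{i-1})$ is abelian or is a direct product of any number of finite simple groups. Then all fields between $K$ and $K_m$ are Hilbertian.
\end{thm}

Their principal application concerns $\ell$-adic representations of the absolute Galois group $\Gal(K)$.

\begin{thm}[{\cite[Theorem 1.2]{BFW}}]\label{thm:rep}
Fix a Hilbertian field $K$, an integer $n$, and continuous homomorphisms $\rho_\ell\colon\Gal(K)\to\GL_n(\Qlbar)$, one for every prime $\ell$. Then each algebraic extension of $K$ on which $\bigcap_\ell\ker\rho_\ell$ acts trivially is Hilbertian.
\end{thm}

Taking for $\rho_\ell$ the representations on the Tate modules of an abelian variety, one obtains a statement conjectured by Jarden \cite{Jarden}. Special cases had been settled in \cite{Jarden}, \cite{FJP} and \cite{Thornhill}.

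\begin{cor}
If $A$ is an abelian variety over a Hilbertian field $K$, then all intermediate fields of $K(A_{\rm tor})/K$ are Hilbertian.
\end{cor}

The proof of Theorem~\ref{thm:tower} in \cite{BFW} has two main ingredients. One is Haran's criterion in terms of twisted wreath products \cite[Theorem 3.2]{Haran}. The other is an estimate for a generalized derived series of such products \cite[Proposition 2.11]{BFW}, which is proved by a case analysis. Theorem~\ref{thm:rep} is then deduced with the help of the Larsen--Pink theorem \cite{LarsenPink}, which Thornhill \cite{Thornhill} had also used. These results were later carried over to Hilbertian rings in \cite{JardenRazon}.

The proofs below need none of these three tools. They rest on the following criterion, which we have not found in the literature. Haran's diamond theorem is the same statement with $A\cap B$ in place of $[A,B]$.

\begin{thm}\label{thm:comm}
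Let $L$ be a separable algebraic extension of a Hilbertian field $K$. If $\Gal(K)$ has closed normal subgroups $A,B\not\leq\Gal(L)$ with $[A,B]\leq\Gal(L)$, then $L$ is Hilbertian.
\end{thm}

The idea is as follows. If $L$ is not Hilbertian and $\gamma_1,\dots,\gamma_r\in\Gal(K)\smallsetminus\Gal(L)$, then a single specialization produces $c\in L$ with $c\notin K(\gamma_1c,\dots,\gamma_rc)$. On the other hand, for $x\in A$ and $y\in B$, every $c\in L$ satisfies
\[
 c\in K(xc,\,yc,\,xyc).
\]

The specialization step uses the algebraically independent conjugates of a generic element of a finite extension. This is the construction behind Haran's criterion \cite{Haran}; it goes back to proofs of Weissauer's theorem, and a recent use is \cite[Lemma 2]{Problems}. We extract one automorphism from it instead of determining the whole Galois group. The commutator computation is akin to those in \cite{HaranJarden} and \cite{Haran}, and to the familiar double commutator trick for permutations of small support.

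Section~\ref{sec:groups} contains the group theory that leads from Theorem~\ref{thm:comm} to Theorem~\ref{thm:tower}, and both theorems are proved in Section~\ref{sec:criterion}. Up to that point, the only result on Hilbertian fields that we quote is that one may specialize several variables at once. In Section~\ref{sec:rep} we prove Theorem~\ref{thm:rep}. The new point there is that a failure of Hilbertianity is visible in an extension whose degree involves only finitely many primes, so that Jordan's theorem on finite linear groups in characteristic zero suffices. Section~\ref{sec:appl} records two further consequences.

\section{Prime subgroups}\label{sec:groups}

\subsection{Basic properties}

All subgroups of profinite groups are understood to be closed. By analogy with prime ideals, we call a subgroup $H$ of a profinite group $G$ {\bf prime} if $[G:H]=\infty$ and, for all $A,B\unlhd G$,
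\[
 [A,B]\leq H\quad\Longrightarrow\quad A\leq H\ \text{ or }\ B\leq H.
\]
Two properties are immediate, the first because $[A,B]\leq A\cap B$.
\begin{itemize}
\item[(P1)] If a prime subgroup contains the intersection of finitely many normal subgroups, then it contains one of them.
\item[(P2)] If $\varphi\colon G\to Q$ is an epimorphism, then $H\leq Q$ is prime in $Q$ if and only if $\varphi^{-1}(H)$ is prime in $G$.
\end{itemize}

\subsection{Abelian-simple chains}

We borrow a definition from \cite{BFW}: for a profinite group $C$, let $D(C)$ be the common kernel of all epimorphisms from $C$ onto finite groups that are abelian or simple. It is characteristic in $C$.

\begin{lem}\label{lem:D}
Let $H$ be prime in $G$ and let $C\unlhd G$. If $D(C)\leq H$, then $C\leq H$.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the set of open $N\unlhd C$ with $C/N$ non-abelian simple, and let $R\unlhd G$ be their intersection. (Empty intersections are taken to be $C$.) Then $[R,R]\leq D(C)\leq H$, so $R\leq H$.

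Let $U\unlhd G$ be open. Put $V=C\cap U$ and $\mathcal M=\{N\in\mathcal N: V\not\leq N\}$, and let $A\unlhd G$ be the intersection of the members of $\mathcal M$. Each $N\in\mathcal N$ contains $A$ or $V$, so $A\cap U=A\cap V\leq R\leq H$. Since $H$ has infinite index, $U\not\leq H$. Hence $A\leq H$ by (P1).

If $N_0,\dots,N_s\in\mathcal M$ are distinct, then each of $V,N_1,\dots,N_s$ maps onto the simple group $C/N_0$. This group is perfect, so the iterated commutator $[V,N_1,\dots,N_s]\leq V\cap N_1\cap\dots\cap N_s$ maps onto it too. Thus $V$ maps onto every finite subproduct of $\prod_{N\in\mathcal M}C/N$, and by compactness onto the whole product. The kernel of the map from $C$ to this product is $A$, so $C=AV\leq HU$. Intersecting over all $U$ gives $C\leq H$.
\end{proof}

By an {\bf abelian-simple chain} of length $m$ from $C$ to $Z$ we mean a series
\[
 C=C_0\unrhd C_1\unrhd\dots\unrhd C_m=Z
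\]
in which each factor is abelian (possibly trivial) or a product of finite simple groups.

\begin{prop}\label{prop:chain}
Let $H$ be prime in $G$, let $C\unlhd G$, and let $m\geq0$. Let $(Z_\lambda)$ be a nonempty family of subgroups, each of which is the end of an abelian-simple chain of length $m$ from $C$. If $\bigcap_\lambda Z_\lambda\leq H$, then $C\leq H$. In particular, $C\neq G$ in that case.
\end{prop}

\begin{proof}
The iterates $D^i(C)$ are normal in $G$. We claim that $D^i(C)\leq C_i$ for every abelian-simple chain $(C_i)$ from $C$. Suppose that $B=D^{i-1}(C)\leq C_{i-1}$. The group $C_i$ is an intersection of open subgroups $N\unlhd C_{i-1}$ with $C_{i-1}/N$ abelian or simple. The image of $B$ in such a quotient is normal, hence again abelian or simple, so $D(B)\leq N$. This proves the claim by induction.

Therefore $D^m(C)\leq\bigcap_\lambda Z_\lambda\leq H$, and $m$ applications of Lemma~\ref{lem:D} give $C\leq H$.
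\end{proof}

\section{The Hilbertianity criterion}\label{sec:criterion}

In this section $K$ is a Hilbertian field, $K_s$ is its separable closure, and $K\subseteq L\subseteq K_s$.

\subsection{Specializations}

We use the standard form of Hilbertianity in several variables $u=(u_1,\dots,u_d)$ \cite[Proposition 13.2.2]{FJ}: if $p\in K[u,X]$ is irreducible, and monic and separable in $X$, then the $b\in K^d$ with $p(b,X)$ irreducible are Zariski-dense. The next lemma is a well-known reformulation, cf.\ \cite[Lemma 13.1.1]{FJ}.

\begin{lem}\label{lem:spec}
Let $F/K(u)$ be a finite Galois extension, $\mathcal O$ the integral closure of $K[u]$ in $F$, and $0\neq\delta\in\mathcal O$. There is a homomorphism $\mathcal O\to K_s$, $z\mapsto\bar z$, which is the identity on $F\cap K_s$, satisfies $\bar u\in K^d$ and $\bar\delta\neq0$, and has the following property: for each $\sigma\in\Gal(K(u))$ there is $\bar\sigma\in\Gal(K)$ with $\bar\sigma\bar z=\overline{\sigma z}$ for all $z\in\mathcal O$.
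\end{lem}

\begin{proof}
Let $\theta\in\mathcal O$ generate $F/K(u)$, with minimal polynomial $p\in K[u,X]$ and discriminant $q\in K[u]$. Choose $b\in K^d$ such that $p(b,X)$ is irreducible and neither $q$ nor the norm of $\delta$ vanishes at $b$. As $\mathcal O[1/q]=K[u,\theta,1/q]$, the ring $\mathcal O/(u-b)\mathcal O\cong K[X]/(p(b,X))$ is a separable field extension of $K$. The image of $\delta$ in it is nonzero, and each $\sigma$ induces a $K$-automorphism of it. Embed this field into $K_s$ over $F\cap K_s$.
\end{proof}

If $L$ is not Hilbertian, then some irreducible $f\in L[t,X]$, separable and of degree $k\geq2$ in $X$, has only finitely many irreducible specializations. Multiplying the roots of $f$ by a suitable element of $L[t]$, we can make $f$ monic in $X$ and turn these exceptional specializations into $X^k$. Then $f(a,X)$ is reducible over $L$ for every $a\in L$. We call such a monic $f$ a {\bf witness} for $L$. (The same rescaling shows that asking for just one irreducible specialization, as in \cite{BFW}, defines the same class of fields.)

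\begin{prop}\label{prop:key}
Suppose that $L$ is not Hilbertian, and let $\gamma_1,\dots,\gamma_r\in\Gal(K)\smallsetminus\Gal(L)$, where $r\geq 0$. Then there is an integer $e$ such that for every finite Galois extension $E/K$ some $c\in L$ satisfies
\[
 c\notin E(\gamma_1c,\dots,\gamma_rc)\qquad\text{and}\qquad [K(c):K]\leq e.
\]
\end{prop}

\begin{proof}
Let $f$ be a witness for $L$, of degree $k$ in $X$. Choose a finite subextension $K'/K$ of $L/K$ which contains the coefficients of $f$ and on which no $\gamma_i$ is the identity. Let $w_1,\dots,w_d$ be a basis of $K'/K$, let $\iota_1={\rm id},\iota_2,\dots,\iota_d$ be the $K$-embeddings of $K'$ into $K_s$, and put
\[
 e=2^kd,\qquad f_j=\iota_jf,\qquad t_j=\iota_j(w_1)u_1+\dots+\iota_j(w_d)u_d .
\]
Since $K'/K$ is separable, these linear forms are linearly independent over $K_s$. So $t_1,\dots,t_d$ are algebraically independent generators of $K_s(u)$ over $K_s$. Let $\Omega$ be the separable closure of $K_s(t_2,\dots,t_d)$. Then $K_s(u)\subseteq\Omega(t_1)$, and $t_1$ is transcendental over $\Omega$.

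Call the irreducible factors of $f$ in $K_s[t,X]$, taken monic in $X$, its components. They are separable in $X$, hence absolutely irreducible. Since $f$ is irreducible over $L$, they are permuted transitively by $\Gal(L)$. We may enlarge $E$ so that it contains $K'$ and the coefficients of the components.

Adjoin the roots of all $f_j(t_j,X)$ to $E(u)$. This gives a finite Galois extension $F$ of $K(u)$, and the roots lie in $\mathcal O$. Apply Lemma~\ref{lem:spec} with $\delta$ the discriminant of $f(t_1,X)$. Then $a=\bar t_1$ lies in $K'$, we have $\bar t_j=\iota_ja$, and $f(a,X)$ is separable. As $f$ is a witness, $f(a,X)$ has a monic factor $h\in L[X]$ with $0<\deg h<k$.

Choose a root $z$ of $f(t_1,X)$ with $h(\bar z)=0$, and let $g$ be the component with $g(t_1,z)=0$. If $g(a,X)$ divided $h$, then so would all its $\Gal(L)$-conjugates, and hence so would $f(a,X)$. Therefore $g(t_1,X)$ has a root $z'$ with $h(\overline{z'})\neq0$. Since $g(t_1,X)$ is irreducible over $\Omega(t_1)$, there is $\sigma\in\Gal(\Omega(t_1))$ with $\sigma z=z'$. The polynomial $\bar\sigma h$ vanishes at $\overline{z'}$, so $\bar\sigma$ moves some coefficient $c\in L$ of $h$.

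On the other hand, $\Omega$ contains $E$ and the roots of $f_j(t_j,X)$ for $j\geq2$. So $\bar\sigma$ fixes the elements of $E$ and the roots of $f_j(\iota_ja,X)$ for $j\geq 2$. Each $\gamma_ih$ is a monic factor of one of these polynomials, because $\gamma_i|_{K'}\neq\iota_1$. Thus $\bar\sigma$ is the identity on $E(\gamma_1c,\dots,\gamma_rc)$, and this field does not contain $c$.

Finally, $\Gal(K')$ permutes the $2^k$ monic factors of $f(a,X)$ in $K_s[X]$, so $[K'(c):K]\leq e$.
\end{proof}

The case $r=0$ recovers two known facts, cf.\ \cite[Corollary 12.2.3 and Proposition 16.11.1]{FJ}.

\begin{cor}\label{cor:small}
If $L$ lies in a Galois extension of $K$ with topologically finitely generated group, in particular if $L/K$ is finite, then $L$ is Hilbertian.
\end{cor}

\begin{proof}
A finitely generated profinite group has only finitely many open subgroups of each index. So for every $e$, the elements of $L$ of degree at most $e$ over $K$ lie in a single finite Galois extension $E/K$. Now use Proposition~\ref{prop:key} with $r=0$.
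\end{proof}

\subsection{Proof of Theorem~\ref{thm:comm}}

Suppose that $L$ is not Hilbertian, and write $G=\Gal(K)$ and $H=\Gal(L)$. By Corollary~\ref{cor:small}, $[G:H]=\infty$.

We may assume that $[B:B\cap H]=\infty$. Otherwise there is an open $U\unlhd G$ with $B\cap U\leq H$. Then $[B,U]\leq H$ and $[U:U\cap H]=\infty$, so we can replace the pair $(A,B)$ by $(B,U)$.

Choose $x\in A\smallsetminus H$. Each of $H$ and $x^{-1}H$ meets $B$ in at most one coset of $B\cap H$, so there is $y\in B$ with $y\notin H$ and $xy\notin H$. By Proposition~\ref{prop:key} there are $c\in L$ and $\sigma\in G$ such that $\sigma$ fixes $xc$, $yc$ and $xyc$, but not $c$.

Consider $\tau=x^{-1}\sigma^{-1}x\sigma\in A$. Since $\sigma$ fixes $yc$ and $xyc$, we have $\tau yc=yc$. Since $\tau^{-1}y^{-1}\tau y\in[A,B]\leq H$, we also have $\tau yc=y\tau c$. Hence $\tau c=c$, which says that
\[
 x\sigma c=\sigma xc=xc .
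\]
So $\sigma c=c$, a contradiction. \qed

\medskip
Corollary~\ref{cor:small} and Theorem~\ref{thm:comm} together say the following.

\begin{cor}\label{cor:prime}
If $L$ is not Hilbertian, then $\Gal(L)$ is prime in $\Gal(K)$.
\end{cor}

\subsection{Proof of Theorem~\ref{thm:tower}}

Let $K\subseteq L\subseteq K_m$. The groups $\Gal(K_i)$ form an abelian-simple chain from $\Gal(K)$ to a subgroup of $\Gal(L)$. By Proposition~\ref{prop:chain}, $\Gal(L)$ is not prime in $\Gal(K)$. By Corollary~\ref{cor:prime}, $L$ is Hilbertian. \qed

\section{Galois representations}\label{sec:rep}

\subsection{Linear groups}

We quote two classical facts.
\begin{itemize}
\item[(L1)] A compact subgroup of $\GL_n(\Qlbar)$ is a finitely generated profinite group with an open pro-$\ell$ subgroup. Indeed, by Baire's theorem it is defined over a finite extension of $\mathbb Q_\ell$ \cite[p.~244]{Skinner}, so it is a compact $\ell$-adic analytic group; see \cite[Theorem 9.6 and Corollary 8.34]{DDMS}.
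\item[(L2)] (Jordan) There is an integer $J(n)$ such that every finite subgroup of $\GL_n$ over a field of characteristic zero has an abelian normal subgroup of index at most $J(n)$ \cite[Theorem 36.13]{CR}.
\end{itemize}

\subsection{Reduction to finitely many primes}

For a set of primes $\pi$, a profinite group is {\bf pro-$\pi$} if the orders of its finite quotients have all their prime factors in $\pi$. Let $K_\pi$ be the maximal Galois extension of $K$ with pro-$\pi$ group. The field $(K_\pi)_\pi$ is again Galois over $K$ with pro-$\pi$ group, so it equals $K_\pi$.

\begin{lem}\label{lem:pi}
Let $L/K$ be a separable algebraic extension, and suppose that $L$ has a witness $f\in K[t,X]$. Let $\pi$ be the set of primes up to $k=\deg_Xf$. Then $M=L\cap K_\pi$ is not Hilbertian.
\end{lem}

\begin{proof}
The polynomial $f$ is irreducible over $M$. For all but finitely many $a\in M$, the specialization $f(a,X)$ is separable. Its Galois group over $K_\pi$ then has order dividing $k!$, so it is trivial. Thus the monic factors of $f(a,X)$ over $L$ have coefficients in $L\cap K_\pi$, and $f(a,X)$ is reducible over $M$.
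\end{proof}

We also need a standard lifting property, whose proof we include.

\begin{lem}\label{lem:lift}
If $\varphi\colon G\to Q$ is an epimorphism of profinite groups and $Q$ is pro-$\pi$, then $\varphi(\Delta)=Q$ for some pro-$\pi$ subgroup $\Delta\leq G$.
\end{lem}

\begin{proof}
By compactness and Zorn's lemma there is a minimal subgroup $\Delta$ with $\varphi(\Delta)=Q$. Let $P$ be a Sylow $p$-subgroup of $\Delta$, where $p\notin\pi$. Then $P\leq\ker\varphi$. By the Frattini argument the normalizer of $P$ in $\Delta$ maps onto $Q$, so $P\unlhd\Delta$. By the Schur--Zassenhaus theorem \cite[Theorem 2.3.15]{RZ}, this normal Sylow subgroup has a complement in $\Delta$. The complement maps onto $Q$ as well, so $P=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rep}}

Suppose that $\bigcap_\ell\ker\rho_\ell$ acts trivially on an algebraic extension $L$ of $K$ that is not Hilbertian. Hilbertianity passes to purely inseparable extensions \cite[Proposition 12.3.3]{FJ}, so we may take $L/K$ separable. By Corollary~\ref{cor:small} we may adjoin to $K$ the coefficients of a witness for $L$, restricting the $\rho_\ell$ accordingly. Lemma~\ref{lem:pi} now gives a finite set of primes $\pi$ such that $M=L\cap K_\pi$ is not Hilbertian.

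By Lemma~\ref{lem:lift}, some pro-$\pi$ subgroup $\Delta\leq\Gal(K)$ maps onto $\Gal(K_\pi/K)$. Put
\[
 H=\Delta\cap\Gal(M),\qquad \Delta_\ell=\Delta\cap\ker\rho_\ell .
\]
Then $\bigcap_\ell\Delta_\ell\leq H$. By Corollary~\ref{cor:prime} and (P2), $\Gal(K_\pi/M)$ is prime in $\Gal(K_\pi/K)$. By (P2) again, $H$ is prime in $\Delta$.

For $\ell\notin\pi$, the group $\Delta/\Delta_\ell\cong\rho_\ell(\Delta)$ is pro-$\pi$ and has an open pro-$\ell$ subgroup by (L1), so it is finite. Take an abelian normal subgroup as in (L2) and a composition series of the quotient. After adding trivial steps, this gives an abelian-simple chain of length $J(n)+1$ from $\Delta$ to $\Delta_\ell$. The length does not depend on $\ell$, so Proposition~\ref{prop:chain} shows that $\bigcap_{\ell\notin\pi}\Delta_\ell\not\leq H$.

As $\pi$ is finite, (P1) now yields $\ell\in\pi$ with $\Delta_\ell\leq H$. Hence $M$ lies in the fixed field of $\Delta_\ell$ in $K_\pi$. That field is Galois over $K$, and its group is a quotient of $\rho_\ell(\Delta)$, which is finitely generated by (L1). So $M$ is Hilbertian by Corollary~\ref{cor:small}, a contradiction. \qed

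\section{Further applications}\label{sec:appl}

\subsection{Diamonds}

We have not used the diamond theorem, and so we obtain a proof of it.

\begin{thm}[Haran \cite{Haran}]
Let $M_1,M_2$ be Galois extensions of a Hilbertian field $K$. If $K\subseteq L\subseteq M_1M_2$ and $L$ lies in neither $M_1$ nor $M_2$, then $L$ is Hilbertian.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:comm} to $A=\Gal(M_1)$ and $B=\Gal(M_2)$.
\end{proof}

\subsection{Towers over a Galois extension}

The tower in Theorem~\ref{thm:tower} may start at an arbitrary Galois extension of $K$, which need not be Hilbertian itself.

\begin{thm}
Let $K_0$ be a Galois extension of a Hilbertian field $K$, and let $K_0\subseteq\dots\subseteq K_m$ be a tower with steps as in Theorem~\ref{thm:tower}. If $K\subseteq L\subseteq K_m$ and $L\not\subseteq K_0$, then $L$ is Hilbertian.
\end{thm}

\begin{proof}
Otherwise $\Gal(L)$ is prime in $\Gal(K)$ by Corollary~\ref{cor:prime}. Proposition~\ref{prop:chain} with $C=\Gal(K_0)$ then gives $L\subseteq K_0$.
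\end{proof}

\end{document}
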